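\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\Hh}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[Rational dilation and flows]{Rational dilation for the
  constrained algebras of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A flow on a compact metric space determines a constrained algebra.
  It consists of the continuous functions which are analytic along the
  orbits and have the same integral against every invariant
  probability measure.  The rational dilation problem is solved here
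  for all of these algebras.  Every contractive representation is
  completely contractive if and only if the flow has at most two
  periodic orbits.  Every contractive representation is similar to a
  completely contractive one if and only if the number $p$ of periodic
  orbits is finite, and the best constant is then of order
  $\sqrt{1+p}$.  For free actions of $\R^d$, rational dilation holds
  if and only if $d\le 2$, so that And\^o's theorem has a counterpart
  for every free action of the plane.  In particular, rational
  dilation can survive infinitely many constraints, and every
  metrizable Choquet simplex is the set of representing measures of a
  character on an algebra for which it holds.
\end{abstract}

\maketitle

\section{Introduction}

Dilation theory began with Sz.-Nagy's discovery that von~Neumann's
inequality has a geometric explanation: the powers of a contraction
are compressions of the powers of a unitary operator.
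And\^o~\cite{Ando} extended this to commuting pairs.
Parrott~\cite{Parrott} showed that for triples the inequality may hold
while no dilation exists.  Through the work of Arveson~\cite{Arveson},
these became instances of a question about function algebras.

\begin{problem*}[Rational dilation problem]
  Let $\A$ be a closed unital subalgebra of $C(X)$ and let
  $\pi:\A\to B(\Hh)$ be a contractive unital homomorphism.  Is there a
  $*$-representation $\sigma$ of $C(X)$ on a larger Hilbert space with
  $\pi(f)=P_\Hh\sigma(f)|_\Hh$ for all $f\in\A$?  Equivalently, is
  $\pi$ completely contractive?
\end{problem*}

If the answer is yes for every $\pi$, rational dilation is said to
\emph{hold} for $\A$.  It holds for the annulus~\cite{Agler}, the
symmetrized bidisk~\cite{AY}, and two disks crossing at their
centers~\cite{DJM}.  Dritschel, Jury and McCullough~\cite{DJM2} have
recently proved it for logmodular uniform algebras, extending the
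classical case of Dirichlet algebras.  It fails for triply connected
domains~\cite{AHR,DM}, the Neil algebra~\cite{DJM} and the
tetrablock~\cite{MR}.  Dritschel and Undrakh~\cite{DU} showed that it
fails for the constrained algebra $\C+B\,A(\mathbb D)$ whenever the
finite Blaschke product $B$ has two or more zeros.

The one variable results in this list suggest a simple rule.  Each
constraint enlarges the set of representing measures of a point.
Rational dilation holds when that set is a singleton or a segment, and
fails in the examples where it is larger.  The purpose of this paper
is to solve the problem on a class of algebras where the representing
measures form an arbitrary metrizable simplex.  The rule turns out to
be wrong there, and a dynamical one takes its place.

The algebras come from the theory of analytic functions on flows, due
to Forelli~\cite{Forelli} and Muhly~\cite{Muhly}.  Given a flow on a
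compact metric space $X$, let $\A$ consist of those continuous
functions which lie in $H^\infty(\R)$ along each orbit, subject to the
constraint that their integrals against all invariant probability
measures agree.  An invariant measure plays the part of the center of
a disk.  Thus a rotation of the circle gives the disk algebra, and $p$
circles give $p$ disks glued at their centers.  For a strictly ergodic
flow there is no constraint, and Muhly proved that $\A$ is a Dirichlet
algebra.  In general the invariant measures all represent a single
character.  As soon as there are two of them, $\A$ is not logmodular.

We prove that \emph{rational dilation holds for $\A$ exactly when the
  flow has at most two periodic orbits, and holds up to similarity
  exactly when it has finitely many} (Theorem~\ref{thm:flows}).  Fixed
points are not counted as periodic orbits.  Nothing else about the
flow matters.

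The same method applies in several variables.  \emph{For a free action
  of $\R^d$, rational dilation holds for the algebra generated by the
  functions with spectrum in the positive orthant exactly when
  $d\le2$} (Theorem~\ref{thm:free}).  The positive results of
Mlak~\cite{Mlak} on ordered groups and S{\l}oci\'nski~\cite{Slo} on
two-parameter semigroups are predecessors.  They start from a
semigroup of contractions, which corresponds to a supply of
eigenfunctions.  The actions considered here need have no nonconstant
eigenfunctions at all.

The proofs do not use test functions.  Instead, a matrix valued
function is approximated on long pieces of orbits by polynomials in
$d$ approximate eigenfunctions, to which the theorems of Sz.-Nagy and
And\^o apply.  This is in the spirit of Calder\'on's transference
principle~\cite{Calderon}.  The difficulty is that the polynomial
changes from piece to piece, while the representation is only known to
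be contractive on scalar functions.  We overcome this by joining the
pieces into one scalar function with random signs.  The periodic
orbits are then attached by a factorization argument, which also
reproves the theorem on two crossing disks from~\cite{DJM}.  The
counterexamples are of Parrott's type.

The paper is arranged as follows.  Section~\ref{sec:algebras} defines
the algebras, and Section~\ref{sec:borel} extends their
representations to Borel functions.  The main estimate is proved in
Section~\ref{sec:local} and is used in Section~\ref{sec:cc} to obtain
the dilations.  Section~\ref{sec:notcc} gives the counterexamples and
assembles the two theorems.  Some limitations are discussed at the
end.

\section{Constrained algebras associated to flows}
\label{sec:algebras}

Let $\R^d$ act continuously on a nonempty compact metric space $X$,
the action being written $x+t$.  A \emph{flow} is an action of $\R$.
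Put $\Gamma=(0,\infty)^d$.  For $k\in L^1(\R^d)$ and a bounded Borel
function $f$ on $X$, set
\[
  (k*f)(x)=\int k(t)f(x-t)\,dt,\qquad
  \hat k(s)=\int k(t)e^{-is\cdot t}\,dt .
\]
For compact $\Sigma\subset\R^d$, let $\B(\Sigma)$ be the space of
bounded Borel functions $f$ such that each $t\mapsto f(x+t)$ is
continuous and has Fourier transform supported in $\Sigma$.  Such an
$f$ is said to have \emph{spectrum in $\Sigma$}.  The following facts
are standard consequences of their counterparts on $\R^d$.
\begin{itemize}
\item $\B(\Sigma)\B(\Sigma')\subset\B(\Sigma+\Sigma')$, and complex
  conjugation maps $\B(\Sigma)$ onto $\B(-\Sigma)$.
\item If $\hat k$ is supported in $\Sigma$, then $k*f\in\B(\Sigma)$
  for every bounded Borel $f$.
\item If $f\in\B(\Sigma)$ and $\hat k=1$ near $\Sigma$, then $k*f=f$.
\end{itemize}
Norms of functions, scalar or matrix valued, are supremum norms over
$X$.

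Let $\B_+$ be the union of the spaces $\B(\Sigma)$ over compact
$\Sigma\subset\Gamma$.  Define
\[
  \A_0=\overline{\B_+\cap C(X)},\qquad \A=\C+\A_0 .
\]
Invariant probability measures exist, and they annihilate $\A_0$.  So
each of them represents the character $\chi(c+f)=c$, $f\in\A_0$, which
is therefore completely contractive.

Suppose for a moment that $d=1$.  If a real measure $\mu$ annihilates
$\A_0$ and $f\in C(X)$, then the bounded function
$t\mapsto\int f(x+t)\,d\mu(x)$ has spectrum in $\{0\}$, and so is
constant.  Hence the representing measures of $\chi$ are precisely the
invariant probability measures.  It also follows that $\A$ separates
any two points which are not both fixed.

To recover the description in the introduction, let $f\in C(X)$ be
analytic along orbits, with integral zero against every invariant
probability measure.  Take $k$ with $\hat k=1$ near $0$, and put
$k_\delta(t)=\delta k(\delta t)$.  As $\delta\to0$, the weak-$*$ limit
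points of the functionals $g\mapsto(k_\delta*g)(x_\delta)$ are
invariant measures, whatever the points $x_\delta$.  So
$k_\delta*f\to0$ uniformly.  The function $f-k_\delta*f$ has positive
spectrum bounded away from $0$, and smoothing it shows that it belongs
to $\A_0$.  Thus $f\in\A_0$.

Representations are always unital, and they are applied entrywise to
matrices without change of notation.  Write
\[
  K(\A)=\sup\{\|\pi\|_{cb}:\pi\text{ a contractive representation of }\A\}.
\]
Rational dilation holds if and only if $K(\A)=1$.  By Paulsen's
similarity theorem~\cite[Chapter~9]{Paulsen}, $\|\pi\|_{cb}$ is the
least condition number of a similarity making $\pi$ completely
contractive.

The constants can be disposed of by a familiar device
(compare~\cite{Meyer}).

\begin{lemma}\label{lem:mobius}
  Let $\pi$ be a bounded representation of $\A$.  If $\pi$ is
  contractive on $M_r(\A_0)$, then it is contractive on $M_r(\A)$.
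\end{lemma}

\begin{proof}
  Let $F\in M_r(\A)$ with $\|F\|<1$, and put $C=\chi(F)$.  Then
  $\|C\|<1$.  The M\"obius map
  \[
    m_C(Z)=(1-CC^*)^{-1/2}(Z-C)(1-C^*Z)^{-1}(1-C^*C)^{1/2}
  \]
  preserves strict contractions and has inverse $m_{-C}$.  Since
  $m_C(F)$ is a strict contraction in $M_r(\A_0)$, the operator
  $\pi(F)=m_{-C}(\pi(m_C(F)))$ is a strict contraction.
\end{proof}

\section{Representations and Borel functions}
\label{sec:borel}

Fix a contractive representation $\pi$ of $\A$ on $\Hh$.  Because $\A$
is separable, any finite set of vectors lies in a separable reducing
subspace.  In estimating $\|\pi\|_{cb}$ we may therefore assume that
$\Hh$ is separable, and we do so.

Regard the bounded Borel functions as a $C^*$-subalgebra of
$C(X)^{**}$, and $\A^{**}$ as $\A^{\perp\perp}$.  The weak-$*$
continuous extension of $\pi$ to $\A^{**}$, again called $\pi$, is a
contractive representation with the same completely bounded
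norm~\cite[\S2.5]{BLM}.

\begin{lemma}\label{lem:borel}
  The algebra $\B_+$ is contained in $\A^{**}$.  Moreover, there is a
  Borel probability measure $\nu$ on $X$ with the following property.
  If $\Sigma\subset\Gamma$ is compact and $(f_n)$ is a bounded
  sequence in $\B(\Sigma)$ tending to $0$ in $\nu$-measure, then
  $\pi(f_n)\to0$ strongly.
\end{lemma}

\begin{proof}
  Given $\Sigma$, choose a Schwartz function $k$ such that $\hat k$
  equals $1$ near $\Sigma$ and has compact support in $\Gamma$.  If
  $\mu$ annihilates $\A$, the measure $f\mapsto\int k*f\,d\mu$
  annihilates $C(X)$, and so is zero.  Hence $\mu$ annihilates
  $\B(\Sigma)$, which proves the first statement.

  Let $(e_i)$ be an orthonormal basis of $\Hh$, and choose measures
  $\mu_{ij}$ with $\ip{\pi(f)e_i}{e_j}=\int f\,d\mu_{ij}$ for
  $f\in\A$.  By weak-$*$ continuity, this formula also holds on
  $\B_+$.  Take a probability measure $\nu_0$ with respect to which
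  every $\mu_{ij}$ is absolutely continuous, and set
  \[
    \nu(E)=\int\gamma(t)\,\nu_0(E+t)\,dt,
  \]
  where $\gamma$ is a Gaussian density.

  The measures $f\mapsto\int k*f\,d\mu_{ij}$ are absolutely continuous
  with respect to $\nu$.  So for fixed $i$, the formula
  $\Lambda f=\pi(k*f)e_i$ defines a bounded map from $L^\infty(\nu)$
  to $\Hh$ whose adjoint takes values in $L^1(\nu)$.  The image of the
  unit ball under $\Lambda^*$ is weakly compact, hence uniformly
  integrable by the Dunford--Pettis theorem.  It follows that
  $\|\pi(f_n)e_i\|=\|\Lambda f_n\|\to0$.  As the sequence
  $(\pi(f_n))$ is bounded, it tends strongly to $0$.
\end{proof}

Let $Y$ be the set of points of $X$ with trivial stabilizer.  It is an
invariant Borel set.  Put
\[
  \I=\{f\in\B_+: f=0\text{ off }Y\}.
\]
We need coordinates along long pieces of the orbits in $Y$.  These
come from the following form of a theorem of Kechris~\cite{Kechris}
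(see~\cite[\S2]{Slutsky}).  \emph{For a free Borel action of $\R^d$ on
  a standard Borel space and any $R>0$, there is a Borel set whose
  intersection with each orbit is $R$-separated and $2R$-dense.}

\begin{lemma}\label{lem:coordinates}
  Given $\rho,\varepsilon>0$, there are a Borel map $\tau:Y\to\R^d$
  and a Borel set $Z\subset Y$ with $\nu(Y\setminus Z)<\varepsilon$
  such that
  \[
    \tau(x+t)=\tau(x)+t\qquad(x\in Z,\ |t|\le\rho).
  \]
\end{lemma}

\begin{proof}
  Take a set as above with $R>4\rho$, and divide each orbit in $Y$
  into the corresponding Voronoi cells.  Let $\tau_0(x)$ be the
  displacement of $x$ from the center of its cell, ties being broken
  lexicographically.  Let $Z_0$ be the set of points at distance
  greater than $\rho$ from the boundary of their cell.  Then $\tau_0$
  and $Z_0$ are Borel and satisfy the required identity.

  A cell is convex and lies between the balls of radii $R/2$ and $2R$
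  about its center.  Its dilate by the factor $1-4\rho/R$ therefore
  lies in $Z_0$, and so $Z_0$ omits at most the fraction $4d\rho/R$ of
  its volume.  The cells meeting a ball of radius $R$ lie in the
  concentric ball of radius $5R$.  Thus for every $x\in Y$, the set of
  $t$ with $x+t\notin Z_0$ fills at most the fraction
  $5^d\cdot4d\rho/R$ of the ball $|t|\le R$.

  For $R$ large, Fubini's theorem gives $t_0$ with
  $\nu\{x\in Y:x+t_0\notin Z_0\}<\varepsilon$.  Put
  $\tau(x)=\tau_0(x+t_0)$ and $Z=Z_0-t_0$.
\end{proof}

\section{Local polynomial models}
\label{sec:local}

The next result is the center of the paper.  It compares the action of
a matrix valued function with that of a single scalar function, the
latter being allowed to depend on the vector.

\begin{proposition}\label{prop:main}
  Suppose that $d\le2$.  Let $F\in M_r(\I)$ with $\|F\|\le1$, let
  $h\in\Hh^r$, and let $\varepsilon>0$.  There is a scalar function
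  $v\in\I$ with $\|v\|\le1$ and $\bar vF\in M_r(\I)$ such that
  \[
    \|\pi(|v|^2F)h-\pi(F)h\|<\varepsilon
    \qquad\text{and}\qquad
    \|\pi(\bar vF)h\|^2<\|\pi(v)h\|^2+\varepsilon .
  \]
\end{proposition}

\begin{proof}
  There is a basis of $\R^d$ contained in $\Gamma$ such that the open
  cone it spans contains the spectrum of $F$.  After a linear change
  of variables, we may assume that $\Gamma$ is an open convex cone
  containing the coordinate vectors $\mathbf e_1,\dots,\mathbf e_d$,
  and that $F$ has spectrum in $[10\delta,M]^d$ for some
  $0<10\delta<M$.

  Fix a Schwartz function $k\ge0$ with integral $1$ and with $\hat k$
  supported in $[-1,1]^d$.  Write $k_\eta(t)=\eta^dk(\eta t)$.  The
  construction depends on a parameter $L\ge1/\delta$, and $o(1)$
  refers to $L\to\infty$.  Put
  \[
    N=\lceil2\delta L\rceil,\qquad Q=[0,2\pi L)^d,\qquad
    \theta=\int_{|t|>\sqrt L}k_\delta(t)\,dt .
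  \]
  Then $2\delta\le N/L\le3\delta$ and $\theta=o(1)$.

  \smallskip\noindent\emph{The polynomials.}  Let $\mathcal P$ be the
  set of $M_r$-valued polynomials in $z_1,\dots,z_d$ which have norm
  at most $1$ on $\mathbb T^d$ and whose exponents lie in
  $[9\delta L,(M+\delta)L]^d$.  This set is compact.  Choose a
  $1/L$-net $P_1,\dots,P_m$ in it.  Since $2N\le9\delta L$, we can
  write
  \[
    P_j(z)=(z_1\cdots z_d)^{2N}P_j'(z),
  \]
  where $P_j'$ is a polynomial of norm at most $1$ on the closed
  polydisk.

  Let $\varphi=k_\delta*1_Q$, a function on $\R^d$.  It is
  nonnegative, it has spectrum in $[-\delta,\delta]^d$, and its
  translates under $2\pi L\mathbb Z^d$ sum to $1$.  For $y\in Y$,
  define $P^y$ by
  \[
    P^y(e^{it_1/L},\dots,e^{it_d/L})
    =\sum_{n\in2\pi L\mathbb Z^d}\varphi(t+n)F(y+t+n).
  \]
  The Fourier coefficients of this periodic function are a constant
  multiple of the values on $L^{-1}\mathbb Z^d$ of the Fourier
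  transform of $t\mapsto\varphi(t)F(y+t)$.  That transform is
  supported in $[9\delta,M+\delta]^d$.  Hence $P^y\in\mathcal P$.  The
  coefficients of $P^y$ are Borel functions of $y$, and
  \begin{equation}\label{eq:poly}
    \|P^y(e^{it_1/L},\dots,e^{it_d/L})-F(y+t)\|\le2(1-\varphi(t)).
  \end{equation}

  \smallskip\noindent\emph{The variables.}  Choose $\eta>0$ so small
  that
  \[
    d(M+\delta)L\eta\le\delta/2
    \qquad\text{and}\qquad
    \mathbf e_i/L+[-\eta,\eta]^d\subset\Gamma\quad(1\le i\le d).
  \]
  Take $\tau$ and $Z$ from Lemma~\ref{lem:coordinates}, with
  $\nu(Y\setminus Z)<1/L$ and with $\rho\ge\sqrt L$ to be specified.
  For $x\in Y$, let $\sigma(x)\in Q$ be $\tau(x)$ reduced modulo
  $2\pi L\mathbb Z^d$, and put $y(x)=x-\sigma(x)$.

  Adding a constant to $\tau$ does not affect its defining property.
  By averaging over this constant, we can arrange that $\sigma(x)$ is
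  within $\sqrt L$ of $\partial Q$ only on a set of $\nu$-measure at
  most $d/\sqrt L$.  Remove that set from $Z$.  Then
  $\nu(Y\setminus Z)=o(1)$, and
  \begin{equation}\label{eq:base}
    y(x+t)=y(x),\qquad \varphi(\sigma(x))\ge1-\theta
    \qquad(x\in Z,\ |t|\le\sqrt L).
  \end{equation}

  Let $\zeta_i=e^{i\tau_i/L}=e^{i\sigma_i/L}$ on $Y$ and $\zeta_i=0$
  elsewhere.  Define
  \[
    g_i(x)=\int k_\eta(t)e^{it_i/L}\zeta_i(x-t)\,dt,
    \qquad g=(g_1,\dots,g_d),\qquad u=(g_1\cdots g_d)^N .
  \]
  Each $g_i$ is a contraction in $\I$, with spectrum in
  $\mathbf e_i/L+[-\eta,\eta]^d$.  On $Z$,
  \[
    |g_i-\zeta_i|\le2\int_{|t|>\rho}k_\eta(t)\,dt .
  \]
  The objects $N$, $\eta$ and $P_j'$ were chosen before $\rho$.  So we
  may take $\rho$ large enough that on $Z$,
  \begin{equation}\label{eq:close}
    |u-(\zeta_1\cdots\zeta_d)^N|\le1/L,\qquad
    \|P_j'(g)-P_j'(\zeta)\|\le1/L\quad(1\le j\le m).
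  \end{equation}

  \smallskip\noindent\emph{The partition.}  Let $E_j$ be the set of
  $x\in Y$ for which $j$ is the least index with
  $\|P^{y(x)}-P_j\|\le1/L$.  These Borel sets partition $Y$.  Put
  \[
    w_j=k_\delta*1_{E_j},\qquad v_j=uw_j,\qquad
    D_j=\bar v_jF-P_j'(g)v_j .
  \]
  Then $w_j\ge0$ and $\sum_jw_j=1_Y$.  By~\eqref{eq:base},
  $w_j\ge1-\theta$ on $Z\cap E_j$.

  By the choice of $\eta$, the function $u$ has spectrum in
  $[3\delta/2,7\delta/2]^d$, and $P_j'(g)$ has spectrum in
  $[5\delta/2,M]^d$.  So $v_j$ has spectrum in
  $[\delta/2,9\delta/2]^d$, and $v_j\in\I$.  The functions
  $\bar v_jF$, $v_i\bar v_jF$ and $D_j$, as well as $F$, vanish off
  $Y$ and have spectrum in
  \[
    \Sigma'=[\delta,M+5\delta]^d\subset\Gamma .
  \]
  This set does not depend on $L$.

  \smallskip\noindent\emph{The signs.}  For $s\in\{-1,1\}^m$, set
  $v^s=\sum_js_jv_j$ and $D^s=\sum_js_jD_j$.  Then $\|v^s\|\le1$, and
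  on $Z$ we have $|v^s|\ge(1-1/L)(1-2\theta)$.  Also, pointwise on
  $X$,
  \[
    \|D^s\|\le\sum_jw_j\,\|\bar uF-P_j'(g)u\|\le2 .
  \]
  At a point of $Z\cap E_j$, the terms with index other than $j$
  contribute at most $2\theta$.  By \eqref{eq:close}, \eqref{eq:poly}
  and~\eqref{eq:base}, the remaining term is at most
  \[
    \|F-P_j(\zeta)\|+3/L\le2\theta+4/L .
  \]
  So $D^s$ and $(1-|v^s|^2)F$ are bounded, have spectrum in $\Sigma'$,
  and tend to $0$ in $\nu$-measure as $L\to\infty$, however $s$ is
  chosen for each $L$.  Lemma~\ref{lem:borel} now gives
  \begin{equation}\label{eq:errors}
    \max_s\|\pi(D^s)h\|=o(1),\qquad
    \max_s\|\pi(|v^s|^2F)h-\pi(F)h\|=o(1).
  \end{equation}

  Let $\mathbb E$ denote the average over $s$.  For vectors $x_j$ in a
  Hilbert space, $\mathbb E\|\sum s_jx_j\|^2=\sum\|x_j\|^2$.  Hence
  $\sum_j\|\pi(D_j)h\|^2=o(1)$.

  The operators $\pi(g_1),\dots,\pi(g_d)$ are commuting contractions,
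  and $d\le2$.  By the dilation theorems of Sz.-Nagy and And\^o,
  $\|P_j'(\pi(g))\|\le1$.  Since
  \[
    \pi(\bar v_jF)h=P_j'(\pi(g))\,\pi(v_j)h+\pi(D_j)h,
  \]
  we obtain
  \begin{align*}
    \Big(\mathbb E\|\pi(\overline{v^s}F)h\|^2\Big)^{1/2}
    &=\Big(\sum_j\|\pi(\bar v_jF)h\|^2\Big)^{1/2}\\
    &\le\Big(\sum_j\|\pi(v_j)h\|^2\Big)^{1/2}+o(1)
    =\Big(\mathbb E\|\pi(v^s)h\|^2\Big)^{1/2}+o(1).
  \end{align*}
  The last average is at most $\|h\|^2$.  So for large $L$, some $s$
  satisfies
  $\|\pi(\overline{v^s}F)h\|^2<\|\pi(v^s)h\|^2+\varepsilon$.
  By~\eqref{eq:errors}, $v=v^s$ has the required properties.
\end{proof}

\begin{corollary}\label{cor:free-part}
  If $d\le2$, then $\pi$ is completely contractive on $\I$.
\end{corollary}

\begin{proof}
  In the notation of the proposition,
  $\pi(|v|^2F)=\pi(v)\pi(\bar vF)$ and $\|\pi(v)\|\le1$.  Hence
  $\|\pi(F)h\|\le\varepsilon+(\|h\|^2+\varepsilon)^{1/2}$.
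\end{proof}

\section{Periodic orbits and dilations}
\label{sec:cc}

In this section $d=1$, and the flow has finitely many periodic orbits
$O_1,\dots,O_p$.  Let $\ell_j$ be the least period of $O_j$, and pick
$x_j\in O_j$.  Define $z_j\in\B_+$ by
\[
  z_j(x_j+t)=e^{2\pi it/\ell_j},\qquad z_j=0\ \text{ off }O_j .
\]
Put $T_j=\pi(z_j)$.

Every $F\in M_r(\B_+)$ vanishes at the fixed points, and its
restriction to $O_j$ is a polynomial in $z_j$ without constant term.
Thus
\begin{equation}\label{eq:split}
  F=F_Y+F_{\mathrm{per}},\qquad F_Y=1_YF\in M_r(\I),\qquad
  F_{\mathrm{per}}=\sum_{j=1}^pz_jG_j(z_j),
\end{equation}
where the $G_j$ are matrix polynomials of norm at most $\|F\|$ on the
unit disk.  The two summands have disjoint supports.  Their images
under $\pi$ need not have orthogonal ranges, however, so
Corollary~\ref{cor:free-part} is not enough when $p>0$.  The sharper
statement in Proposition~\ref{prop:main} is what is needed.

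We use the known fact that contractive maps on $\ell^2_\infty$ are
completely contractive (see~\cite{Paulsen92}), in the following form.

\begin{lemma}\label{lem:two}
  Suppose that $L_1,L_2\in B(\Hh)$ and $\|L_1+\lambda L_2\|\le1$ for
  all $\lambda\in\mathbb T$.  Then there are a Hilbert space
  $\mathcal E$, orthogonal projections $\Pi_1,\Pi_2$ on $\mathcal E$
  with sum $1$, and contractions $a:\mathcal E\to\Hh$ and
  $b:\Hh\to\mathcal E$, such that $L_j=a\Pi_jb$.
\end{lemma}

\begin{proof}
  The operator Fej\'er--Riesz theorem~\cite{Rosenblum} gives
  $M_1,M_2\in B(\Hh)$ such that for $\lambda\in\mathbb T$,
  \[
    1-(L_1+\lambda L_2)^*(L_1+\lambda L_2)
    =(M_1+\lambda M_2)^*(M_1+\lambda M_2).
  \]
  Let $W_jh=(L_jh,M_jh)\in\mathcal E=\Hh\oplus\Hh$.  Then
  $W_1^*W_2=0$, and $b=W_1+W_2$ is an isometry.  Take $\Pi_1$ to be
  the projection onto the closed range of $W_1$, and $a$ to be the
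  first coordinate map.
\end{proof}

\begin{lemma}\label{lem:glue}
  Suppose that $p\le2$.  Let $\mathcal K$ be the closed span of
  $\pi(\I)\Hh$, let $v\in\I$ with $\|v\|\le1$, and let
  $F\in M_r(\B_+)$ with $\|F\|\le1$.  Then for $k\in\mathcal K^r$ and
  $h\in\Hh^r$,
  \[
    \|\pi(v)k+\pi(F_{\mathrm{per}})h\|^2+\|\pi(v)h\|^2
    \le\|k\|^2+\|h\|^2 .
  \]
\end{lemma}

\begin{proof}
  If $p<2$, take the missing $z_j$ and $G_j$ to be zero.  Let
  $|\lambda_1|,|\lambda_2|\le1$, and write
  $T=\lambda_1T_1+\lambda_2T_2$.  For $\omega\in\mathbb T$, the
  function $\omega v+\lambda_1z_1+\lambda_2z_2$ has norm at most $1$,
  because its terms have disjoint supports.  Apply its image under
  $\pi$ to $\bar\omega k+h$, where for now $k\in\mathcal K$ and
  $h\in\Hh$.  Since $z_j\I=0$, we have $Tk=0$, and so
  \[
    \|\pi(v)k+Th+\omega\pi(v)h\|^2\le\|\bar\omega k+h\|^2 .
  \]

  Let $V=\pi(v)|_{\mathcal K}:\mathcal K\to\Hh$, and put
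  \[
    D=(1-\pi(v)^*\pi(v))^{1/2},\qquad D_*=(1-VV^*)^{1/2}.
  \]
  Averaging the last inequality over $\omega$ gives
  \[
    \|Vk+Th\|^2\le\|k\|^2+\|Dh\|^2 .
  \]
  Hence $T=T'D$, where $T'$ vanishes on $\ker D$ and the row
  $(V\ \ T')$ is a contraction.  So $T'T'^*\le D_*^2$, and therefore
  $T=D_*LD$ for a contraction $L$ which vanishes on $\ker D$ and has
  range in the closed range of $D_*$.

  These conditions determine $L$, so $L$ depends linearly on
  $(\lambda_1,\lambda_2)$.  Thus $T_j=D_*L_jD$, where $L_1$ and $L_2$
  satisfy the hypothesis of Lemma~\ref{lem:two}.  Write $L_j=a\Pi_jb$
  as in that lemma, and consider the contraction
  \[
    S_j=\Pi_j\,bDD_*a\,\Pi_j
  \]
  on $\Pi_j\mathcal E$.  For $n\ge0$,
  $T_j^{n+1}=D_*a\,S_j^n\Pi_j\,bD$.  Consequently, with the operators
  amplified to $r$ copies of the underlying spaces,
  \[
    \pi(F_{\mathrm{per}})=D_*WD,\qquad
    W=a\,\big(G_1(S_1)\oplus G_2(S_2)\big)\,b .
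  \]
  By the Sz.-Nagy dilation theorem, $\|W\|\le1$.  As $(V\ \ D_*)$ is a
  coisometry, it follows that for $k\in\mathcal K^r$ and $h\in\Hh^r$,
  \[
    \|Vk+D_*WDh\|^2\le\|k\|^2+\|Dh\|^2
    =\|k\|^2+\|h\|^2-\|\pi(v)h\|^2 .\qedhere
  \]
\end{proof}

\begin{proposition}\label{prop:upper}
  If $p\le2$, then $\pi$ is completely contractive.  For any finite
  $p$, $\|\pi\|_{cb}\le3+2\sqrt p$.
\end{proposition}

\begin{proof}
  Let $F\in M_r(\B_+)$ with $\|F\|\le1$, and decompose it as
  in~\eqref{eq:split}.

  Suppose first that $p\le2$.  Given $h\in\Hh^r$ and $\varepsilon>0$,
  take $v$ from Proposition~\ref{prop:main} applied to $F_Y$.  Use
  Lemma~\ref{lem:glue} with $k=\pi(\bar vF_Y)h\in\mathcal K^r$.  This
  gives
  \[
    \|\pi(|v|^2F_Y)h+\pi(F_{\mathrm{per}})h\|^2
    \le\|h\|^2+\|\pi(\bar vF_Y)h\|^2-\|\pi(v)h\|^2
    <\|h\|^2+\varepsilon .
  \]
  The vector on the left is within $\varepsilon$ of $\pi(F)h$.  Hence
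  $\|\pi(F)\|\le1$.  So $\pi$ is completely contractive on $\A_0$, and
  by Lemma~\ref{lem:mobius}, on $\A$.

  For general $p$, average the inequality
  $\|\sum\lambda_jT_jh\|^2\le\|h\|^2$ over $\lambda\in\mathbb T^p$.
  This shows that the column $(T_j)$ is a contraction.  The row
  $(G_j(T_j))$ has norm at most $\sqrt p$, so
  $\|\pi(F_{\mathrm{per}})\|\le\sqrt p$.  With
  Corollary~\ref{cor:free-part}, $\pi$ has completely bounded norm at
  most $1+\sqrt p$ on $\A_0$.  Finally, a contraction $F\in M_r(\A)$
  is the sum of the constant contraction $\chi(F)$ and an element of
  $M_r(\A_0)$ of norm at most $2$.
\end{proof}

\section{Contractive representations which do not dilate}
\label{sec:notcc}

It remains to show that the restrictions on $p$ and $d$ are necessary.
Following Parrott~\cite{Parrott} and Paulsen~\cite{Paulsen92}, we use
point derivations with matrix coefficients.

Let $C_1,\dots,C_q$ be anticommuting selfadjoint unitary matrices.
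For $q=3$ these may be the Pauli matrices.  If $\xi\in\R^q$, then
$\|\sum\xi_jC_j\|$ is the Euclidean norm of $\xi$.  Separating real
and imaginary parts gives the first of the relations
\begin{equation}\label{eq:clifford}
  \Big\|\sum_j\lambda_jC_j\Big\|\le\sqrt{2q}\,\max_j|\lambda_j|,
  \qquad
  \Big\|\sum_j\overline{C_j}\otimes C_j\Big\|=q .
\end{equation}
The second holds because the unitaries $\overline{C_j}\otimes C_j$ all
fix the vector $\sum_ie_i\otimes e_i$.

\begin{lemma}\label{lem:lower}
  If a flow has at least $q\ge1$ periodic orbits, then $\A$ has a
  finite dimensional contractive representation $\pi$ with
  $\|\pi\|_{cb}\ge\sqrt{q/2}$.
\end{lemma}

\begin{proof}
  Choose periodic orbits $O_1,\dots,O_q$.  Define $z_j$ as in
  Section~\ref{sec:cc}, and let $m_j$ be the invariant probability
  measure on $O_j$.  The restriction of $f\in\A$ to $O_j$ is a disk
  algebra function of $z_j$, whose value at the origin is $\chi(f)$.
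  So $\partial_jf=\int f\bar z_j\,dm_j$ is a point derivation at
  $\chi$, and
  \[
    \pi(f)=\begin{pmatrix}
      \chi(f)I&(2q)^{-1/2}\sum_j(\partial_jf)\,C_j\\0&\chi(f)I
    \end{pmatrix}
  \]
  is a bounded representation.  By~\eqref{eq:clifford} it is
  contractive on $\A_0$.  By Lemma~\ref{lem:mobius} with $r=1$, it is
  contractive on $\A$.

  The extension of $\pi$ to $\B_+$ is given by the same integrals.
  The function $F=\sum_j\overline{C_j}z_j$ has norm $1$, since the
  orbits are disjoint, while $\|\pi(F)\|=q/\sqrt{2q}$.
\end{proof}

\begin{theorem}\label{thm:flows}
  Let $\A$ be the constrained algebra of a flow on a compact metric
  space, and let $p\in\{0,1,\dots,\infty\}$ be the number of periodic
  orbits, not counting fixed points.
  \begin{enumerate}
  \item Rational dilation holds for $\A$ if and only if $p\le2$.  If
    $p\ge3$, there is a contractive representation on $\C^4$ which is
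    not $2$-contractive.
  \item Every contractive representation of $\A$ is similar to a
    completely contractive one if and only if $p<\infty$.  In that
    case,
    \[
      \max\{1,\sqrt{p/2}\}\le K(\A)\le3+2\sqrt p .
    \]
  \end{enumerate}
\end{theorem}

\begin{proof}
  The positive statements and the upper bound are
  Proposition~\ref{prop:upper}, together with Paulsen's similarity
  theorem.  The lower bound is Lemma~\ref{lem:lower}.

  For $q=3$, the representation in that lemma acts on $\C^4$, and $F$
  is $2\times2$.  The unit ball of $M_2(\A)$ is weak-$*$ dense in that
  of $M_2(\A^{**})$, so $\pi$ is not $2$-contractive on $\A$.

  If $p=\infty$, the direct sum over $q$ of the representations in the
  lemma is contractive and not completely bounded.
\end{proof}

\begin{theorem}\label{thm:free}
  Let $\R^d$ act freely and continuously on a nonempty compact metric
  space.  Rational dilation holds for $\A$ if and only if $d\le2$.
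\end{theorem}

\begin{proof}
  Here $Y=X$ and $\I=\B_+$.  For $d\le2$, apply
  Corollary~\ref{cor:free-part} and Lemma~\ref{lem:mobius}.

  Let $d\ge3$, and fix $x_0\in X$.  For $f\in\A$, the function
  $t\mapsto f(x_0+t)$ extends to a bounded holomorphic function on the
  product of $d$ upper half planes.  In the variables
  $\omega_j=(t_j-i)/(t_j+i)$, it becomes a function
  $f^\sharp\in H^\infty(\mathbb D^d)$.  The map $f\mapsto f^\sharp$ is
  a contractive homomorphism.  With $C_1,C_2,C_3$ the Pauli matrices,
  set
  \[
    \pi(f)=\begin{pmatrix}
      f^\sharp(0)I&\sum_{j=1}^3
      \dfrac{\partial f^\sharp}{\partial\omega_j}(0)\,C_j\\[2mm]
      0&f^\sharp(0)I
    \end{pmatrix}.
  \]
  If $\|f\|\le1$, the Schwarz lemma gives
  $\sum_j|(\partial f^\sharp/\partial\omega_j)(0)|\le1-|f^\sharp(0)|^2$.
  Hence $\pi$ is a contractive representation.  Its entries are
  integrals against finite measures on the orbit of $x_0$, and these
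  integrals also give its extension to $\B_+$.

  By~\eqref{eq:clifford}, the function
  \[
    \Phi(t)=\frac1{\sqrt6}\sum_{j=1}^3
    \frac{t_j-i}{t_j+i}\,\overline{C_j}
  \]
  has norm at most $1$ on $\R^d$.  Its spectrum lies in
  $[0,\infty)^d$.  With $k$ as in the proof of
  Proposition~\ref{prop:main}, define
  \[
    F_\varepsilon(x_0+t)
    =e^{i\varepsilon(t_1+\dots+t_d)}\,(k_{1/\varepsilon}*\Phi)(t),
  \]
  and let $F_\varepsilon=0$ off the orbit of $x_0$.  Because the action
  is free, this is a well defined Borel function.  It is a contraction
  in $M_2(\B_+)$, and $F_\varepsilon(x_0+t)\to\Phi(t)$ as
  $\varepsilon\to0$.  By dominated convergence
  and~\eqref{eq:clifford},
  $\|\pi(F_\varepsilon)\|\to3/\sqrt6>1$.  So $\pi$ is not completely
  contractive.
\end{proof}

\begin{corollary}
  For every nonempty metrizable Choquet simplex $S$, there is a
  separable uniform algebra for which rational dilation holds and
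  which has a character whose set of representing measures is affinely
  homeomorphic to $S$.
\end{corollary}

\begin{proof}
  By Downarowicz~\cite{Down}, there is a minimal homeomorphism of the
  Cantor set whose simplex of invariant probability measures is $S$.
  Its suspension is a flow with the same simplex and with neither
  fixed points nor periodic orbits.  The algebra $\A$ of this flow
  separates points, and the representing measures of $\chi$ are the
  invariant ones.  Apply Theorem~\ref{thm:flows}.
\end{proof}

\section{Conclusion}

The criterion is easy to apply.  The flow $(e^{iat}z,e^{ibt}w)$ on the
unit sphere of $\C^2$, with $a,b>0$, has exactly two periodic orbits
when $a/b$ is irrational, and then rational dilation holds.  When
$a/b$ is rational every orbit is periodic, and rational dilation fails
even up to similarity.  On the unit tangent bundle of a closed
hyperbolic surface, it holds for the horocycle flow and fails up to
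similarity for the geodesic flow.

The proofs also show why the size of the set of representing measures
is a poor guide.  A periodic orbit has a lowest positive frequency,
and this supplies the point derivation used in Lemma~\ref{lem:lower}.
Along the other orbits there is no lowest frequency.  A scalar factor
$v$ can then be split off from any matrix valued function, and the
comparison in Proposition~\ref{prop:main} ensures that these orbits
add nothing to the obstruction.

Some natural questions are not settled here.  We have treated the
constrained algebra of a flow, and not the larger algebra of all
continuous functions analytic along the orbits.  The two agree for
uniquely ergodic flows, but in general Lemma~\ref{lem:mobius} has no
evident analogue for the larger one.  For actions of $\R^2$ which are
not free, orbits which are cylinders or tori must be taken into
account, and we have no classification.  Finally, the algebras of
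planar domains and distinguished varieties generally have no flow of
this kind behind them, and the theorems above do not decide the
rational dilation problem for those.

\end{document}
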